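\documentclass{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

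\title[Asymptotic stability for quadratic NLS]{Asymptotic stability of ground states for quadratic NLS in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ground states of three-dimensional NLS equations whose nonlinearity is only quadratic at the origin, the model being $|u|u$. Under the usual spectral assumptions and a Fermi golden rule, we prove that every small localized perturbation resolves into a nearby ground state and a free wave. No symmetry is imposed on the perturbation, the soliton may be large and may move, and internal modes are allowed. We verify all the assumptions for one translation invariant equation and for small ground states trapped by a potential. The proof combines a Strichartz estimate outside the admissible range with finite Galilean boosts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Presentation of the equation}
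This article concerns the long time behavior, near a solitary wave, of solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=Vu-g(u),\\
u(t=1)=u_1 .
\end{cases}
\end{equation}
Here $x\in\R^3$, $V$ is a real potential which may be zero, and $g(u)=f(|u|)u$ with $f$ real and $f(r)=O(r)$ at the origin. The model case is
\begin{equation}\label{model}
i\partial_t u+\Delta u+|u|u=0 .
\end{equation}
Its ground states are orbitally stable \cite{W2}. One expects more, namely that a nearby solution splits into a ground state and a free wave. Stability questions of this kind are among the motivations given by L\'eger \cite{L} for studying quadratic equations with a potential.

Near the zero solution the picture is fairly clear. The argument of Strauss \cite{St} gives scattering for powers $p>2$. Small localized solutions of \eqref{model} also scatter, thanks to the Galilean vector field (see \cite{GOV}). The nonlinearity $u^2$ was treated by Hayashi and Naumkin \cite{HN} and by Germain, Masmoudi and Shatah \cite{GMS}. Potentials were added by Germain, Hani and Walsh \cite{GHW} for $\bar u^2$, and for $u^2$ by L\'eger \cite{L} (small and time dependent) and by Pusateri and Soffer \cite{PS} (large, without bound states). No soliton is present in these works.

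The theory near a soliton starts with Soffer and Weinstein \cite{SW1} and Buslaev and Perelman \cite{BP}. In three dimensions, large moving ground states were treated by Cuccagna \cite{C1,C2} and Bambusi \cite{Ba} under spectral assumptions and, when there are internal modes, a Fermi golden rule. We refer to the survey \cite{CM1}. In these results the nonlinearity is smooth, hence at least cubic at the origin. For small solitons trapped by a potential with a single eigenvalue, Gustafson, Nakanishi and Tsai \cite{GNT} reached the mass-critical power $p=7/3$, and Kirr and M{\i}zrak \cite{KM} reached all $p>2$. We know of no earlier result in dimension three that includes $p=2$, even for a small soliton without internal modes.

Quadratic interactions with an internal mode have been studied for equations of Klein--Gordon type, by L\'eger and Pusateri \cite{LP} near the zero solution and by L\"uhrmann, Palacios, Pusateri, Schlag and Shahshahani \cite{LPPSS} near a vortex. For those equations the quadratic power is not mass-subcritical in the sense of \eqref{model}, because the mass term removes the scaling at low frequency.

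\subsection{Main difficulties}
\subsubsection{The quadratic nonlinearity}
Equation \eqref{model} has solitons with arbitrarily small $H^1$ norm. Hence the radiation cannot be controlled in the energy space, as it is in \cite{GNT,C2,Ba}. The power $2$ is also the Strauss exponent, at which the $L^{p'}\to L^p$ decay estimates used in \cite{KM} stop closing. Finally $g$ is only $C^{1,1}$, which rules out the multilinear Fourier analysis of \cite{GMS,L,PS,LP}. What remains is the Galilean field $J=x+2it\nabla$. The scale invariant quantity is $\||J|^{1/2}u\|_{L^2}$.

\subsubsection{Adding the soliton}
The ground state of \eqref{model} has an internal mode (Remark \ref{rem:mode}). Such a mode decays like $t^{-1/2}$ and keeps emitting radiation with amplitude $t^{-1}$. On a wave emitted at time $t$, the operator $J$ has size $t$. The square of the critical norm of the radiation should therefore behave like $\int t\cdot t^{-2}\,dt$, which diverges. Thus the norm in which small solutions are usually controlled is not expected to be small, or even bounded.

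We show that scattering holds nonetheless. Here is an informal version of the result; the precise one is in Section \ref{sec:main}.

\begin{theorem}
Let $Q$ be an orbitally stable ground state of \eqref{NLS} whose linearization satisfies the usual spectral conditions, and whose internal modes radiate at second order. Every solution that starts close to $Q$ in $H^1\cap\la x\ra^{-1}L^2$ is the sum of a modulated ground state, a free wave, and an error that tends to zero in $H^1$.
\end{theorem}

\subsection{Outline of the proof}
\subsubsection{Splitting the radiation}
After modulation, the radiation $w$ solves the flat nonlinear equation with a source localized near the soliton. We write $w=w_1+w_2$, where $w_1$ is the linear response to the source. The source only allows less than half a power of $J$ on $w_1$. However, its localization puts $w_1$ in $L^2_tL^4_x$ up to a logarithm, whereas the admissible Strichartz estimates lose $T^{1/8}$ on an interval of length $T$. The remainder $w_2$ sees the source only through products. We use the gain on $w_1$ to put $7/12$ of a power of $J$ on $w_2$, which is above the critical value $1/2$. This is the main new step.

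Fractional powers of $J$ are measured by finite Galilean boosts, in the spirit of \cite{GOV}. The $L^2_tL^4_x$ bound belongs to the family of inhomogeneous estimates in \cite{F}, and is proved by the dyadic argument of \cite{KT}.

\subsubsection{The internal modes}
Near the soliton we solve a Volterra equation in weighted spaces, after moving the discrete spectrum into the stable half plane (a device also used in \cite{Be}). This identifies the leading part of the radiation as the outgoing response to the internal modes. The damping mechanism is that of Sigal \cite{Si}, Buslaev and Perelman \cite{BP} and Soffer and Weinstein \cite{SW2}. Following an idea of Cuccagna and Maeda \cite{CM2}, we obtain it by differentiating the energy of a finite dimensional profile. This only requires a second order expansion of $g$.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the assumptions and the statements. In Section \ref{sec:prelim} we decompose the solution and reduce the bootstrap argument to two propositions. Section \ref{sec:mod} derives the modulation equations, and the two propositions are proved in Sections \ref{sec:rad} and \ref{sec:int}. The proof of the main theorem ends in Section \ref{sec:end}. In Section \ref{sec:ex} we verify its assumptions in examples.

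\section{Main result}\label{sec:main}
\subsection{Notations}
We regard $L^2(\R^3;\mathbb C)$ as a real space, with $\la a,b\ra=\operatorname{Re}\int a\bar b$ and $\Omega(a,b)=\la ia,b\ra$. Spectral statements refer to its complexification. We set
\begin{gather*}
\|F\|_+=\|\la x\ra^{2}F\|_{L^{4/3}},\qquad \|\eta\|_-=\|\la x\ra^{-2}\eta\|_{L^4},\qquad k(t)=\min(t^{-3/4},t^{-3/2}),\\
\cW=\la x\ra^{-10}H^2,\qquad \big(\cG(\theta,y,v)h\big)(x)=e^{i\theta+iv\cdot(x-y)}h(x-y).
\end{gather*}
When $V\neq0$ we take $y=v=0$ throughout, and we delete everything that involves the directions $\partial_jQ$, $ix_jQ$ or the momentum.

Let $Q$ be a positive solution of
\begin{equation}\label{ground}
(-\Delta+V+\omega_0)Q=g(Q),\qquad\omega_0>0 .
\end{equation}
The linearized operator is $\cL=-iL$, where $L=-\Delta+V+\omega_0-Dg(Q)$. For real $a,b$ we have $L(a+ib)=L_+a+iL_-b$, with
\[
L_-=-\Delta+V+\omega_0-f(Q),\qquad L_+=L_--Qf'(Q).
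\]
We call $i(-\omega_0,\omega_0)$ the gap. The nonzero eigenvalues of $\cL$ in the gap are the internal modes. Finally $\cK=\operatorname{span}\{\partial_jQ\}$ if $V=0$, and $\cK=\{0\}$ otherwise.

\subsection{Main results}
We make four assumptions.

\smallskip
\noindent\textbf{(H0)} $V$ is a real Schwartz function. The function $f\in C^3(0,\infty)$ is real, with $|r^jf^{(j)}(r)|\le C(r+r^2)$ for $0\le j\le3$. The solution $Q>0$ of \eqref{ground} lies in $H^2$, and is radial if $V=0$.

\smallskip
\noindent\textbf{(H1)} $\ker L_+=\cK$, and $\la L_+a,a\ra>0$ for all real $a\in H^1\setminus\{0\}$ orthogonal to $Q$ and $\cK$.

\smallskip
\noindent\textbf{(H2)} $\cL$ has finitely many eigenvalues in the gap. If $\Pi$ is their Riesz projection and $P=1-\Pi$, then
\begin{equation}\label{decay}
\|e^{t\cL}PF\|_-\le Ck(t)\|F\|_+,\qquad t>0 .
\end{equation}

Let $\cZ$ be the real invariant subspace associated with the internal modes, and let $q(z)=\frac12D^2g(Q)[z,z]$. For $z\in\cZ$, solve
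\begin{equation}\label{psi}
\partial_t\psi=\cL\psi+P\,iq(e^{t\cL}z),\qquad\psi(0)=0,
\end{equation}
and let $\Gamma(z)=\lim_{t\to\infty}\frac1{2t}\la L\psi(t),\psi(t)\ra$ be the power radiated at second order. The limit exists and is nonnegative (Lemma \ref{lem:Gamma}).

\smallskip
\noindent\textbf{(H3)} $\Gamma(z)>0$ for all $z\in\cZ\setminus\{0\}$.

\smallskip
Assumption (H1) is the classical condition for orbital stability. Assumption (H2) is the usual consequence of the absence of embedded eigenvalues and threshold resonances (Theorem \ref{thm:ES}). Assumption (H3) is the Fermi golden rule, and is void when there is no internal mode. By Lemma \ref{lem:branch}, $Q$ belongs to a branch $Q_\omega$ of ground states.

\begin{theorem}\label{mainthm}
Assume (H0)--(H3). There exist $\eps_0,C>0$ such that, if
\[
\eps:=\|u_1-Q\|_{H^1}+\|x(u_1-Q)\|_{L^2}\le\eps_0,
\]
then the solution of \eqref{NLS} is global and the following holds. There are $\omega_+$, $v_+$, $u_+$ with $|\omega_+-\omega_0|+|v_+|+\|u_+\|_{H^1}\le C\eps$, and $C^1$ functions $\theta,y$ with $\dot\theta\to\omega_++|v_+|^2$ and $\dot y\to2v_+$, such that
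\begin{equation}\label{scatt}
\lim_{t\to\infty}\big\|u(t)-\cG(\theta(t),y(t),v_+)Q_{\omega_+}-e^{it\Delta}u_+\big\|_{H^1}=0 .
\end{equation}
More precisely, in the decomposition \eqref{decomp} into a soliton with parameters $\omega(t),v(t)$, internal modes $z(t)$ and radiation $\eta(t)$, we have for $t\ge1$
\begin{equation}\label{rates}
|z(t)|+|\omega(t)-\omega_+|+|v(t)-v_+|+\Big(\int_t^{2t}\|\eta(s)\|_-^2\,ds\Big)^{1/2}\le Ct^{-1/2}.
\end{equation}
\end{theorem}

For pure powers, (H1) is known \cite{Kw,W1}, and Theorem \ref{thm:ES} gives the following.

\begin{corollary}\label{cor:power}
Let $V=0$ and $g(u)=|u|^{p-1}u$ with $2\le p<7/3$. Suppose that $\cL$ has no eigenvalue $i\lambda$ with $|\lambda|\ge\omega_0$, that $\pm i\omega_0$ are not resonances, and that (H3) holds. Then the conclusions of Theorem \ref{mainthm} hold.
\end{corollary}

The corollary is conditional: we do not verify these three properties of the linearization of \eqref{model}. See \cite{CGNT} for numerical computations of the spectrum and \cite{Kim} for recent work on embedded eigenvalues. Note also that (H3) excludes internal modes with $2|\lambda|<\omega_0$, which occur when $p$ is close to $7/3$. In the next two theorems nothing is assumed about $\cL$.

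\begin{theorem}\label{thm:free}
There is a smooth nondecreasing function $f_0$, equal to zero near the origin and constant near infinity, such that
\[
i\partial_tu+\Delta u+|u|u+f_0(|u|)u=0
\]
has a ground state satisfying (H0)--(H3). In particular this ground state is asymptotically stable in the sense of Theorem \ref{mainthm}.
\end{theorem}

\begin{theorem}\label{thm:pot}
Let $g(u)=\pm|u|u$ and $H=-\Delta+V$, where $V$ is real and Schwartz and zero is neither an eigenvalue nor a resonance of $H$. Suppose that either
\begin{itemize}
\item[(a)] $H$ has exactly one eigenvalue $E_0<0$, or
\item[(b)] $H$ has exactly two eigenvalues $E_0<E_1<0$, both simple, $2E_1>E_0$, and the real eigenfunction $\phi_1$ for $E_1$ satisfies
\[
\gamma_0:=\operatorname{Im}\int\phi_1^2\,(H-2E_1+E_0-i0)^{-1}\phi_1^2\,dx\neq0 .
\]
\end{itemize}
Then all sufficiently small ground states bifurcating from $E_0$ satisfy (H0)--(H3), and the conclusions of Theorem \ref{mainthm} hold for them.
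\end{theorem}

\begin{remark}\label{rem:mode}
Internal modes cannot be avoided for \eqref{model}. Take $\omega_0=1$ and $a=x\cdot\nabla Q+\frac32Q$, which is orthogonal to $Q$. We have $L_-(|x|^2Q)=-4a$, $L_+a=\frac12Q^2-2Q$ and $\|\nabla Q\|_2^2=\|Q\|_2^2=\frac12\int Q^3$. By Heisenberg's inequality,
\[
\frac{\la L_+a,a\ra}{\la L_-^{-1}a,a\ra}=\frac{2\|Q\|_2^2}{\|xQ\|_2^2}\le\frac89 .
\]
The variational characterization of the eigenvalues (see \cite{CGNT}) yields an internal mode with $\lambda^2\le8/9$.
\end{remark}

\begin{remark}
Gauge invariance is used in an essential way, so Theorem \ref{mainthm} does not contain the results on $u^2$ quoted in the introduction.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
Implicit constants may depend on $f,V,Q$, but not on time or on the solution. We write $o(1)$ for a quantity bounded by a function of $\eps$ that tends to zero with $\eps$, and $o(A)=o(1)A$.

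\subsection{Technical results}
By (H0), $g$ is a $C^1$ gradient field on $\mathbb C=\R^2$ and
\begin{equation}\label{gbounds}
\begin{gathered}
|D^jg(a)|\lesssim|a|^{2-j}(1+|a|)\qquad(a\ne0,\ 0\le j\le3),\\
|Dg(a)-Dg(b)|\lesssim(1+|a|+|b|)|a-b| .
\end{gathered}
\end{equation}
Thus \eqref{NLS} is locally well posed in $H^1$, it conserves mass and energy, and $u,\nabla u$ have locally finite Strichartz norms \cite{Caz}.

Let $\cD F(t)=\int_1^te^{i(t-s)\Delta}F(s)\,ds$. The Strichartz estimates \cite{KT} say that $e^{it\Delta}$ maps $L^2$, and $\cD$ maps $L^1_tL^2_x+L^2_tL^{6/5}_x$, into $L^\infty_tL^2_x\cap L^2_tL^6_x$. We also use Theorems 1 and 2 of \cite{ES}, which in our notation give the following.

\begin{theorem}[Erdo\u{g}an and Schlag]\label{thm:ES}
Let $L_\pm=-\Delta+\omega_0-W_\pm$, with $0\le W_\pm\lesssim\la x\ra^{-11}$ and $L_-\ge0$. Assume that $\cL$ has no eigenvalue $i\lambda$ with $\lambda$ real and $|\lambda|>\omega_0$. Assume also that $\cL h=\pm i\omega_0h$ has no nonzero solution in $\bigcap_{s>1/2}\la x\ra^sL^2$. Then the discrete spectrum of $\cL$ is finite and, with $1-P$ its Riesz projection,
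\[
\|e^{t\cL}P\|_{L^2\to L^2}\lesssim1,\qquad\|e^{t\cL}P\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}.
\]
\end{theorem}

These two bounds imply \eqref{decay}, by interpolation and because $\|F\|_{L^1}\lesssim\|F\|_+$. The next lemma collects classical facts, going back to \cite{W1}.

\begin{lemma}\label{lem:branch}
Assume (H0) and (H1). For $\omega$ near $\omega_0$ there are positive solutions $Q_\omega$ of \eqref{ground} at frequency $\omega$, with $Q_{\omega_0}=Q$ and linearizations $\cL_\omega=-iL_\omega$, such that:
\begin{itemize}
\item[(i)] $Q_\omega$ and $\partial_\omega Q_\omega$ are $C^1$ in $\omega$ with values in $\cW$, $\la Q_\omega,\partial_\omega Q_\omega\ra\ne0$, and $|\nabla Q_\omega|\lesssim Q_\omega$.
\item[(ii)] The generalized kernel of $\cL_\omega$ is $N_\omega=\operatorname{span}\{iQ_\omega,\partial_\omega Q_\omega,\partial_jQ_\omega,ix_jQ_\omega\}$. The form $\Omega$ is nondegenerate on $N_\omega$, and $L_\omega$ is coercive on its $\Omega$-orthogonal complement. The nonzero eigenvalues of $\cL_\omega$ are imaginary and semisimple.
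\item[(iii)] Assume also (H2). Let $\Pi^0_\omega$ and $\Pi^d_\omega$ be the Riesz projections of $\cL_\omega$ for fixed contours around $0$ and around the internal modes of $\cL$. They are symmetric for $\Omega$, and have the form $\sum\la\cdot,e_j^*\ra e_j$ with $e_j,e_j^*$ of class $C^1$ in $\omega$ with values in $\cW$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $Q$ decays exponentially, and so do the kernels of the free resolvents off the essential spectrum. For such $\lambda$, the operator $\cL-\lambda:\cW\to\la x\ra^{-10}L^2$ is therefore Fredholm of index zero, with the same kernel as on $L^2$. The implicit function theorem in the real (and, if $V=0$, radial) subspace of $\cW$ gives a $C^1$ curve $Q_\omega$. It is positive, being the lowest eigenfunction of $L_{-,\omega}$. Harnack's inequality and interior estimates give $|\nabla Q_\omega|\lesssim Q_\omega$.

The function $D^2g(Q_\omega)$ is bounded and, locally uniformly in $x$, continuous in $\omega$. Hence $Dg(Q_\omega)$ is $C^1$ in $\omega$ with values in $L^\infty$. It follows that $\partial_\omega Q_\omega=-L_{+,\omega}^{-1}Q_\omega$ and the Riesz projections are $C^1$. The symmetry in (iii) follows from $\Omega(\cL a,b)=-\Omega(a,\cL b)$. If $\la Q,\partial_\omega Q\ra$ vanished, $a=\partial_\omega Q$ would contradict (H1).

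The space $N_{\omega_0}$ lies in the generalized kernel, since $\cL\partial_\omega Q=iQ$ and $\cL(ix_jQ)=-2\partial_jQ$. Its $\Omega$-orthogonal complement consists of the $a+ib$ with $a\perp Q,x_jQ$ and $b\perp\partial_\omega Q,\partial_jQ$. On it $L$ is positive, by (H1) and because $L_-\ge0$ has kernel $\R Q$. It is then coercive by compactness, and so is $L_\omega$ by continuity. Finally $\cL_\omega$ is antisymmetric for the form $\la L_\omega\cdot,\cdot\ra$, which gives the rest of (ii).
\end{proof}

We put $\Pi_\omega=\Pi_\omega^0+\Pi_\omega^d$ and $P_\omega=1-\Pi_\omega$. On $\cZ$ we use the norm $|z|=\la Lz,z\ra^{1/2}$, which $e^{t\cL}$ preserves.

\begin{lemma}\label{lem:conv}
Let $c\in\{\frac9{20},\frac34\}$ and $0\le k'\lesssim k$. Then, uniformly in $T$,
\[
\Big\|t^c\int_1^tk'(t-s)\varphi(s)\,ds\Big\|_{L^2(1,T)}\le C(k')\|t^c\varphi\|_{L^2(1,T)} .
\]
Moreover $C(k')\to0$ if $k'\to0$ pointwise while $k'\lesssim k$ uniformly.
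\end{lemma}

\begin{proof}
Let $\tau=t-s$. For $c=9/20$, the bound $t^c\le s^c(1+\tau)^c$ gives $C(k')=\|(1+\tau)^ck'\|_{L^1}$. For $c=3/4$, we use $t^c\le s^c+\tau^c$ and $\|\varphi\|_{L^1}\lesssim\|s^c\varphi\|_{L^2}$ to get $C(k')\lesssim\|k'\|_{L^1}+\|\tau^{3/4}k'\|_{L^2}$. The last claim is dominated convergence.
\end{proof}

For $T\in\{1,2,4,\dots\}$ we let $I_T=[T,2T]$ and
\[
\|h\|_{X_T}=\|h\|_{L^2(I_T;L^4\cap L^6)} .
\]
The following estimate expresses the gain due to the localization of the source.

\begin{lemma}\label{lem:nonadm}
If $F$ is supported in $I_{T'}\times\R^3$ and $T\ge T'$, then
\[
\|\cD F\|_{X_T}\lesssim(T'/T)^{1/4}\log(2T')\,\|F\|_{L^2_t(L^1\cap L^{4/3})} .
\]
\end{lemma}

\begin{proof}
Let $\varphi(s)=\|F(s)\|_{L^1\cap L^{4/3}}$. Let $I$ be an interval to the left of $t$, at distance at least $\tau\ge1$ from $t$, with $|I|\le\tau$. For $h=\int_Ie^{i(t-s)\Delta}F(s)\,ds$, the dual endpoint Strichartz estimate and the dispersive estimate give
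\[
\|h\|_{L^2}\lesssim\|\varphi\|_{L^2(I)},\qquad\|h\|_{L^\infty}\lesssim\tau^{-3/2}|I|^{1/2}\|\varphi\|_{L^2(I)} .
\]
By interpolation,
\begin{equation}\label{piece}
\|h\|_{L^4\cap L^6}\lesssim\tau^{-3/4}|I|^{1/4}\|\varphi\|_{L^2(I)} .
\end{equation}
If $T\ge4T'$, we take $I=I_{T'}$, $\tau=T/2$ and integrate over $t\in I_T$.

If $T\le2T'$, the $L^2_tL^6_x$ bound is the Strichartz estimate. For the $L^2_tL^4_x$ bound, the region $t-s\le1$ is handled by Young's inequality with the kernel $(t-s)^{-3/4}$. For dyadic $1\le\tau\le4T'$, the region $\tau\le t-s\le2\tau$ contributes $\tau^{-1/2}\|\varphi\|_{L^2(t-2\tau,t-\tau)}$, by \eqref{piece}. The $L^2_t$ norm of this function is at most $\|\varphi\|_{L^2}$, and there are $O(\log2T')$ values of $\tau$.
\end{proof}

\subsection{Decomposing the solution}
From now until Section \ref{sec:ex} we assume (H0)--(H3) and take $\eps$ small.

We first recall the proof of orbital stability \cite{W2}. As long as $u$ stays near the orbit of $Q$, a phase and a translation bring it to the form $Q+h$ with $h\perp iQ,\cK$. The conservation laws give $\la h,Q\ra=O(\eps+\|h\|_2^2)$ and $\la Lh,h\ra=O(\eps^2+\|h\|_{H^1}^3)$. By (H1) and continuity in time, $\|h\|_{H^1}\lesssim\eps$ for all $t$, and $u$ is global.

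Since $\Omega$ is nondegenerate on $N_\omega$, the implicit function theorem provides $C^1$ functions $\theta,y,v,\omega$ and $z(t)\in\cZ$ such that, with $\cG=\cG(\theta,y,v)$,
\begin{equation}\label{decomp}
u=\cG(\Phi+\eta),\qquad\Phi=Q_\omega+\zeta,\qquad\zeta=\Pi_\omega^dz,\qquad\Pi_\omega\eta=0 .
\end{equation}
We set $w=\cG\eta$. The construction gives
\begin{equation}\label{orb}
|\omega-\omega_0|+|v|+|z|+\|\eta\|_{H^1}\lesssim\eps,\qquad|y(1)|+\|xw(1)\|_{L^2}\lesssim\eps .
\end{equation}
The two local quantities to be estimated are
\[
\rho=|z|^2+\|\eta\|_-\lesssim\eps,\qquad\rho_1=\rho+\|\nabla\eta\|_- .
\]
We show in Section \ref{sec:mod} that $|\dot y|\lesssim\eps$ and
\begin{equation}\label{flat}
\partial_tw=i\Delta w+ig(w)+\cG F,\qquad\|F\|_+\lesssim\rho,\qquad\|\nabla F\|_+\lesssim\rho_1 .
\end{equation}
Accordingly $w=w_1+w_2$, with
\[
w_1=\cD(\cG F),\qquad w_2=e^{i(t-1)\Delta}w(1)+i\cD g(w).
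\]
The size of $w_2$ near the soliton is measured by $\sigma=\|\cG^{-1}w_2\|_-+\|\nabla\cG^{-1}w_2\|_-$.

\subsection{The bootstrap argument}
Fix $T_*>1$. Until the end of Section \ref{sec:int}, all time intervals are intersected with $[1,T_*]$, and a norm without subscript is that of $L^2(1,T_*)$. Define
\[
\Lambda=\Lambda(T_*)=\|t^{9/20}\rho_1\|+\sup_TT^{1/6}\|w\|_{X_T} .
\]
This is a finite continuous function of $T_*$, which tends to zero as $T_*\to1$.

\begin{proposition}\label{prop:rad}
There is $\Lambda_0>0$ such that, if $\Lambda\le\Lambda_0$, then for all dyadic $T$
\[
\|\sigma\|_{L^2(I_T)}\lesssim(\eps+\Lambda^2)T^{-1/2},\qquad\|w\|_{X_T}\lesssim\big(\eps+\Lambda^2+\|t^{9/20}\rho_1\|\big)T^{-1/6}.
\]
\end{proposition}

\begin{proposition}\label{prop:loc}
For $c\in\{\frac9{20},\frac34\}$ we have
\[
T_*^c|z(T_*)|+\|t^c\rho_1\|\lesssim\eps+\|t^c\sigma\|+\|t^{c-1/2}z\| .
\]
\end{proposition}

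Let us see how these close the argument. Take $c=9/20$ and suppose $\Lambda\le\Lambda_0$. Proposition \ref{prop:rad} gives $\|t^c\sigma\|\lesssim\eps+\Lambda^2$. We use $|z|\lesssim\eps$ for $t\le\eps^{-2}$ and the Cauchy--Schwarz inequality for $t\ge\eps^{-2}$, and find
\[
\|t^{c-1/2}z\|^2\lesssim\eps^{2-4c}+\eps^{1-2c}\|t^c\rho\| .
\]
Proposition \ref{prop:loc} then gives $\|t^c\rho_1\|\lesssim\eps^{1/10}+\Lambda^2$, and hence $\Lambda\lesssim\eps^{1/10}+\Lambda^2$. By continuity,
\begin{equation}\label{boot}
\Lambda(T_*)\lesssim\eps^{1/10}\qquad\text{for all }T_*>1 .
\end{equation}

\section{The modulation equations}\label{sec:mod}
Let $M(u)=\frac12\|u\|_2^2$ and $p(u)=\frac12\la-i\nabla u,u\ra$. Let $S_\omega$ be the energy plus $\omega M$, so that its gradient is $S_\omega'(u)=(-\Delta+V+\omega)u-g(u)$. Put
\begin{gather*}
\gamma=\dot\theta-v\cdot\dot y+|v|^2-\omega,\qquad\mu=(\dot\omega,\gamma,\dot v,\dot y-2v),\\
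\cT=i\gamma+i\dot v\cdot x-(\dot y-2v)\cdot\nabla .
\end{gather*}
A direct computation gives
\begin{equation}\label{conj}
(\partial_t-i\Delta)\cG h=\cG(\partial_t+\cT-i\Delta+i\omega)h .
\end{equation}
Hence \eqref{NLS} becomes
\begin{equation}\label{eta}
\partial_t\eta+\cT\eta=\cL_\omega\eta-R+i\cN,
\end{equation}
where
\[
R=Y+iS_\omega'(\Phi),\qquad Y=\partial_t\Phi+\cT\Phi,\qquad\cN=g(\Phi+\eta)-g(\Phi)-Dg(Q_\omega)\eta .
\]
With $n=g(\Phi)-g(Q_\omega)-Dg(Q_\omega)\zeta$, we can write
\begin{equation}\label{RY}
Y=\cL_\omega\zeta+Y_1+Y_2+Y_3,\qquad R=Y_1+Y_2+Y_3-in,
\end{equation}
where
\[
Y_1=\dot\omega\,\partial_\omega Q_\omega+\cT Q_\omega,\qquad Y_2=\Pi^d_\omega\dot z-\cL_\omega\zeta,\qquad Y_3=\dot\omega(\partial_\omega\Pi^d_\omega)z+\cT\zeta .
\]
Note that $Y_1\in N_\omega$ has size comparable to $|\mu|$, that $Y_2\in\operatorname{ran}\Pi^d_\omega$, and that $\|\la x\ra^9Y_3\|_{H^1}\lesssim|\mu||z|$.

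\begin{lemma}\label{lem:mod}
We have $|\mu|+\|Y_2\|_2+\|R\|_2\lesssim\rho$ and $|z|\,|\dot z-\cL z|\lesssim\eps\rho$. Moreover, in $\cW$,
\begin{equation}\label{PiR}
\Pi_\omega R=\Pi_\omega(i\cN)+O(\rho^2)=O(|z|\rho+\rho^2).
\end{equation}
\end{lemma}

\begin{proof}
We apply $\Pi_\omega$ to \eqref{eta}. Since $\Pi_\omega\partial_t\eta=-\dot\omega(\partial_\omega\Pi_\omega)\eta$, we obtain
\[
\Pi_\omega R=\Pi_\omega(i\cN)+O(|\mu|\|\eta\|_-).
\]
By \eqref{gbounds}, $|n|\lesssim|\zeta|^2$ and $|\cN|\lesssim(|\zeta|+|\eta|)(1+|\eta|)|\eta|$. Thus $\Pi_\omega(i\cN)=O(|z|\|\eta\|_-+\|\eta\|_-^2)$, and \eqref{RY} gives
\[
|\mu|+\|Y_2\|_2\lesssim|z|^2+\eps\|\eta\|_-+\eps|\mu| .
\]
We absorb the last term. All the claims follow, since $|\dot z-\cL z|\lesssim\|Y_2\|_2+\eps|z|$.
\end{proof}

In particular
\begin{equation}\label{slow}
|\dot y|+|\dot\theta-\omega_0|\lesssim\eps .
\end{equation}
By \eqref{conj}, \eqref{eta} and gauge invariance, $w$ solves the equation in \eqref{flat} with
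\[
F=-iV\eta-R+i\big(g(\Phi+\eta)-g(\Phi)-g(\eta)\big).
\]
Let $\cL_0=i(\Delta-\omega_0)$ and $B=\cL-\cL_0=i(Dg(Q)-V)$.

\begin{lemma}\label{lem:source}
The bounds in \eqref{flat} hold, and $\|F-B\eta-P\,iq(z)\|_+=o(\rho)$.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$ the function $D^2g(Q_\omega+\tau\zeta)$ is bounded. Since $Q>0$, it converges to $D^2g(Q)$ locally uniformly in $x$ as $\eps\to0$. Taylor's formula and dominated convergence give $\|n-q(z)\|_+=o(|z|^2)$. As
\[
R=\Pi_\omega R+P_\omega(Y_3-in),
\]
Lemma \ref{lem:mod} yields $\|R+P\,iq(z)\|_+=o(\rho)$.

Let $e=g(\Phi+\eta)-g(\Phi)-g(\eta)-Dg(\Phi)\eta$. By \eqref{gbounds},
\[
|e|\lesssim\min(|\Phi|,|\eta|)(1+|\eta|)|\eta|\lesssim\big(|\Phi\eta|^{1/2}+|\Phi\eta|\big)|\eta| .
\]
H\"older's inequality gives $\|e\|_+\lesssim\eps^{1/2}\|\eta\|_-$. Similarly $\|(Dg(\Phi)-Dg(Q))\eta\|_+\lesssim\eps\|\eta\|_-$. This proves the last claim and the bound on $\|F\|_+$.

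For the gradient, we write
\[
\nabla n=\big(Dg(\Phi)-Dg(Q_\omega)\big)\nabla\zeta+\big(Dg(\Phi)-Dg(Q_\omega)-D^2g(Q_\omega)\zeta\big)\nabla Q_\omega .
\]
The second bracket is $O(|\zeta|^2/Q_\omega)$. This follows from Taylor's formula where $|\zeta|\le Q_\omega/2$, and from the Lipschitz bound on $Dg$ elsewhere. Since $|\nabla Q_\omega|\lesssim Q_\omega$, we get $\|\nabla n\|_+\lesssim|z|^2$ and then $\|\nabla R\|_+\lesssim\rho$. Finally
\[
\big|\nabla\big(g(\Phi+\eta)-g(\Phi)-g(\eta)\big)\big|\lesssim(1+|\eta|)\big(|\Phi||\nabla\eta|+|\nabla\Phi||\eta|\big),
\]
and $\la x\ra^4(1+|\eta|)(|\Phi|+|\nabla\Phi|)$ is bounded in $L^2$.
\end{proof}

The mass and the momentum of the profile vary more slowly than $\mu$ suggests.

\begin{lemma}\label{lem:mass}
We have $M(\Phi)=M(Q_\omega)+M(\zeta)$, $p(\Phi)=p(\zeta)$, and
\[
\Big|\frac d{dt}M(\Phi)\Big|+\Big|\frac d{dt}p(\Phi)+M(\Phi)\dot v\Big|\lesssim|z|\rho+\rho^2 .
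\]
\end{lemma}

\begin{proof}
The two identities hold because $\zeta$ is $\Omega$-orthogonal to $iQ_\omega$ and $\partial_jQ_\omega$. Gauge and translation invariance give
\[
\la R,\Phi\ra=\frac d{dt}M(\Phi),\qquad\la R,-i\nabla\Phi\ra=\frac d{dt}p(\Phi)+M(\Phi)\dot v .
\]
In these pairings $\zeta$ contributes $O(|z|\rho)$. The contributions of $Q_\omega$ are $\Omega(\Pi_\omega R,iQ_\omega)$ and $\Omega(\Pi_\omega R,\nabla Q_\omega)$, and \eqref{PiR} applies to them.
\end{proof}

\section{Estimating the radiation}\label{sec:rad}
This section proves Proposition \ref{prop:rad}. We only use \eqref{flat}, \eqref{orb} and $|y(t)|\lesssim t$. Let $\cS_T$ be the space $L^\infty_tL^2_x\cap L^2_tL^6_x$ over $[1,2T]$. It embeds in $L^{8/3}_tL^4_x$, so
\begin{equation}\label{loss}
\|h\|_{X_T}\lesssim T^{1/8}\|h\|_{\cS_T}.
\end{equation}
By H\"older's inequality and $\|w\|_{L^\infty_tL^6_x}\lesssim1$,
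\begin{equation}\label{product}
\big\|(|w|+|w|^2)h\big\|_{L^1(I_T;L^2)}\lesssim\|w\|_{X_T}\|h\|_{X_T}\le\Lambda T^{-1/6}\|h\|_{X_T}.
\end{equation}
The same bound holds if $|w|$ is translated by a time dependent vector.

\subsection{Galilean boosts}
For $\xi\in\R^3$ define
\[
\cB_\xi h(t,x)=e^{i\xi\cdot x-it|\xi|^2}h(t,x-2t\xi),\qquad\text{that is}\qquad\cB_\xi=e^{it\Delta}e^{i\xi\cdot x}e^{-it\Delta}.
\]
These operators form a group of isometries of every $L^r_x$, with generator $iJ$. They commute with $\cD$ and with $g$, and
\begin{equation}\label{diff}
\|(\cB_\xi-1)h\|_{L^r}\le\min\big(2\|h\|_{L^r},\,|\xi|\|Jh\|_{L^r}\big).
\end{equation}
We also note that
\begin{equation}\label{JG}
J\cG=\cG\,(x+y-2tv+2it\nabla),\qquad|y-2tv|\lesssim t .
\end{equation}
In the next two lemmas $\vartheta\in\{\frac7{12},1\}$, and $\xi\in\R^3$ is arbitrary.

\begin{lemma}\label{lem:w1}
We have
\[
\|w_1\|_{X_T}\lesssim\|t^{9/20}\rho_1\|\,T^{-1/4},\qquad\|(\cB_\xi-1)w_1\|_{X_T}\lesssim\Lambda|\xi|^\vartheta T^{\vartheta-9/20}\log(2T).
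\]
\end{lemma}

\begin{proof}
The norm $\|F\|_+$ controls $\la x\ra F$ in $L^1\cap L^{4/3}$. By \eqref{flat}, \eqref{diff} and \eqref{JG},
\[
\|\cG F\|_{L^1\cap L^{4/3}}\lesssim\rho_1,\qquad\|(\cB_\xi-1)\cG F\|_{L^1\cap L^{4/3}}\lesssim\min(1,|\xi|t)\rho_1\le(|\xi|t)^\vartheta\rho_1 .
\]
Also $\|\rho_1\|_{L^2(I_{T'})}\le(T')^{-9/20}\|t^{9/20}\rho_1\|$. We apply Lemma \ref{lem:nonadm} to the part of the source in each $I_{T'}$ and sum over $T'\le T$, using $1/4<9/20<\vartheta$.
\end{proof}

\begin{lemma}\label{lem:w2}
Let $\kappa=\eps+\Lambda^2$. If $\Lambda$ is small, then
\[
\|w_2\|_{\cS_T}\lesssim\kappa,\qquad\|(\cB_\xi-1)w_2\|_{\cS_T}\lesssim\kappa|\xi|^\vartheta T^{\vartheta-7/12}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the Strichartz estimates and \eqref{product} with $h=w$. For the second, we note that
\[
|(\cB_\xi-1)g(w)|=|g(\cB_\xi w)-g(w)|\lesssim\big(|w|+|w|^2+|\cB_\xi w|+|\cB_\xi w|^2\big)|(\cB_\xi-1)w| .
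\]
By \eqref{orb} and \eqref{diff}, $\|(\cB_\xi-1)w(1)\|_2\lesssim\eps|\xi|^\vartheta$. Let $A=\|(\cB_\xi-1)w_2\|_{\cS_T}$, which is finite. We split $w=w_1+w_2$ in the last factor above. The Strichartz estimates, \eqref{product}, \eqref{loss} and Lemma \ref{lem:w1} give
\[
A\lesssim\eps|\xi|^\vartheta+\sum_{T'\le T}\Lambda(T')^{-1/6}\Big((T')^{1/8}A+\Lambda|\xi|^\vartheta(T')^{\vartheta-9/20}\log(2T')\Big).
\]
Since $\frac16>\frac18$, the terms containing $A$ add up to $O(\Lambda A)$ and can be absorbed. Since $\frac16+\frac9{20}=\frac{37}{60}>\frac7{12}$, the others add up to $O(\Lambda^2|\xi|^\vartheta T^{\vartheta-7/12})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rad}}
We turn Lemma \ref{lem:w2} into decay by averaging the boosts. For $\lambda>0$ let
\[
A_\lambda=(4\pi\lambda)^{-3/2}\int e^{-|\xi|^2/4\lambda}\,\cB_\xi\,d\xi=e^{it\Delta}e^{-\lambda|x|^2}e^{-it\Delta}.
\]
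The function $|A_\lambda h|$ is bounded by the convolution of $|h|$ with a normalized Gaussian of width comparable to $t\sqrt\lambda$. Together with Lemma \ref{lem:w2} for $\vartheta=7/12$, this gives
\[
\|A_\lambda\|_{L^r\to L^{r_1}}\lesssim(t\sqrt\lambda)^{3/r_1-3/r}\quad(r\le r_1),\qquad\|(1-A_\lambda)w_2\|_{\cS_T}\lesssim\kappa\lambda^{7/24}.
\]
Let $h_0=w_2$ and $h_j=(1-A_{2^{-j}})w_2$ for $j\ge1$, so that $\|h_j\|_{\cS_T}\lesssim\kappa2^{-7j/24}$. Since $A_{2\lambda}=A_\lambda^2$, we have for every $m\ge0$
\begin{equation}\label{telescope}
w_2=\sum_{j=0}^mA_{2^{-j}}h_j+(1-A_{2^{-m}})w_2 .
\end{equation}

First choose $2^m=T$. We estimate the sum with the $L^2\to L^4\cap L^6$ bound on $A_\lambda$, and the last term with \eqref{loss}:
\[
\|w_2\|_{X_T}\lesssim\kappa\sum_{j=0}^mT^{1/2}(T2^{-j/2})^{-3/4}2^{-7j/24}+\kappa T^{1/8-7/24}\lesssim\kappa T^{-1/6}.
\]
With Lemma \ref{lem:w1}, this is the desired bound on $\|w\|_{X_T}$.

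Next choose $2^m=T^2$ and use the $L^6\to L^\infty$ bound on $A_\lambda$:
\[
\|w_2\|_{L^2(I_T;L^\infty+L^6)}\lesssim\kappa\sum_{j=0}^m(T2^{-j/2})^{-1/2}2^{-7j/24}+\kappa T^{-7/12}\lesssim\kappa T^{-1/2}.
\]
Letting $\xi\to0$ in Lemma \ref{lem:w2} with $\vartheta=1$, we also get $\|Jw_2\|_{L^2(I_T;L^6)}\lesssim\kappa T^{5/12}$. Now $\|\la x\ra h\|_-\lesssim\|h\|_{L^\infty+L^6}$, so \eqref{JG} implies
\[
\sigma\lesssim\|w_2\|_{L^\infty+L^6}+t^{-1}\|Jw_2\|_{L^6}.
\]
The bound on $\sigma$ follows. \qed

\section{Estimating the internal modes}\label{sec:int}
This section proves Proposition \ref{prop:loc}. We fix $c\in\{\frac9{20},\frac34\}$. The outgoing response to $z\in\cZ$ is
\[
\Psi(z)=\int_0^\infty e^{\tau\cL}P\,iq(e^{-\tau\cL}z)\,d\tau .
\]
By \eqref{decay} the integral converges for $\|\cdot\|_-$, and $\Psi$ is quadratic in $z$. Setting $\beta=\|\eta-\Psi(z)\|_-$, we have
\begin{equation}\label{rhobeta}
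\rho\lesssim|z|^2+\beta .
\end{equation}

\subsection{The radiation near the soliton}
Duhamel's formula for \eqref{flat} reads
\begin{equation}\label{duhamel}
\eta=\cG^{-1}w_2+\cI F,\qquad\cI F(t)=\int_1^t\cU(t,s)F(s)\,ds,
\end{equation}
where $\cU(t,s)=\cG(t)^{-1}e^{i(t-s)\Delta}\cG(s)$. With $\tau=t-s$, the kernel of $\cU(t,s)$ is
\begin{equation}\label{kernel}
(4\pi i\tau)^{-3/2}\exp i\Big(\frac{|x-x'+y(t)-y(s)|^2}{4\tau}-\theta(t)+\theta(s)-v(t)\cdot x+v(s)\cdot x'\Big).
\end{equation}
The free dispersive estimates give $\|\cU(t,s)\|_{+\to-}\lesssim k(\tau)$, and the same bound for $e^{\tau\cL_0}$. Fix $\tau>0$. By \eqref{orb} and \eqref{slow}, as $\eps\to0$ the kernel \eqref{kernel} converges to that of $e^{\tau\cL_0}$, boundedly, locally uniformly in $(x,x')$ and uniformly in $s$. The $+\to-$ norm of an operator is at most the $L^4_{x,x'}$ norm of its kernel multiplied by $\la x\ra^{-2}\la x'\ra^{-2}$. Therefore
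\begin{equation}\label{Uclose}
\|\cU(t,s)-e^{\tau\cL_0}\|_{+\to-}\le k_\eps(\tau),\qquad k_\eps\lesssim k,\qquad k_\eps\to0\ \text{pointwise}.
\end{equation}

\begin{lemma}\label{lem:beta}
We have $\|t^c\beta\|\lesssim\|t^c\sigma\|+\|t^{c-1/2}z\|+o(1)\|t^c\rho\|$.
\end{lemma}

\begin{proof}
Let $\widetilde\cL=\cL P-\Pi=\cL_0+\widetilde B$, where $\widetilde B=B-(\cL+1)\Pi$. The operator $\widetilde B$ is bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$, and $e^{\tau\widetilde\cL}=e^{\tau\cL}P+e^{-\tau}\Pi$ satisfies \eqref{decay}. Let $\cI_0$ and $\widetilde\cI$ be the Duhamel operators of $\cL_0$ and $\widetilde\cL$, starting at time $1$. They satisfy $\widetilde\cI=\cI_0+\widetilde\cI\widetilde B\cI_0$.

With $\varphi=P\,iq(z)$, we rewrite \eqref{duhamel} as
\[
\eta=e+\cI_0(\widetilde B\eta+\varphi),\qquad e=\cG^{-1}w_2+(\cI-\cI_0)F+\cI_0(F-\widetilde B\eta-\varphi).
\]
Applying $1+\widetilde\cI\widetilde B$, we find $\eta=e+\widetilde\cI\widetilde Be+\widetilde\cI\varphi$. Since $\Pi\eta=(\Pi-\Pi_\omega)\eta=O(\eps\rho)$, Lemma \ref{lem:source} gives $\|F-\widetilde B\eta-\varphi\|_+=o(\rho)$. By \eqref{Uclose} and Lemma \ref{lem:conv},
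\[
\big\|t^c\|\eta-\widetilde\cI\varphi\|_-\big\|\lesssim\big\|t^c\|e\|_-\big\|\lesssim\|t^c\sigma\|+o(1)\|t^c\rho\| .
\]

It remains to compare $\widetilde\cI\varphi$ with $\Psi(z)$. By \eqref{decay},
\[
\|\widetilde\cI\varphi(t)-\Psi(z(t))\|_-\lesssim t^{-1/2}|z(t)|^2+\int_0^{t-1}k(\tau)\big\|q(z(t-\tau))-q(e^{-\tau\cL}z(t))\big\|_+\,d\tau .
\]
The first term is acceptable. By Lemma \ref{lem:mod}, the derivative of $s\mapsto q(e^{(t-\tau-s)\cL}z(s))$ is $O(\eps\rho(s))$. The norm in the integrand is therefore $O(\eps\int_{t-\tau}^t\rho)$. It is also $O(\rho(t)+\rho(t-\tau))$. We use the first bound for $\tau\le1/\eps$ and the second for $\tau>1/\eps$. The integral is then at most a constant times
\[
\eps^{1/2}\rho(t)+\int_1^t\min\big(\eps(t-s)^{-1/2},k(t-s)\big)\rho(s)\,ds .
\]
By Lemma \ref{lem:conv} this contributes $o(1)\|t^c\rho\|$.
\end{proof}

\subsection{The Fermi golden rule}
Let $\dot q(z)=D^2g(Q)[z,\cL z]$, which is the derivative of $q$ along the linear flow, and let $\cF(z)=\la\dot q(z),\Psi(z)\ra$.

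\begin{lemma}\label{lem:Gamma}
The limit defining $\Gamma$ exists and is nonnegative, and
\begin{equation}\label{mean}
\Gamma(z)=-\lim_{t\to\infty}\frac1t\int_0^t\cF(e^{s\cL}z)\,ds .
\end{equation}
Moreover $\Gamma$ is a quartic form on $\cZ$, and $\cF(z)=-\Gamma(z)+D\chi(z)[\cL z]$ for some quartic form $\chi$.
\end{lemma}

\begin{proof}
Let $\psi$ solve \eqref{psi}, and evaluate $q,\dot q$ at $e^{t\cL}z$. Since $L\psi=i(\partial_t\psi-Piq)$ and $P\psi=\psi$,
\[
\frac d{dt}\frac12\la L\psi,\psi\ra=\la L\psi,Piq\ra=\Omega(\partial_t\psi,iq)=\frac d{dt}\la\psi,q\ra-\la\psi,\dot q\ra .
\]
By \eqref{decay}, $\|\psi(t)-\Psi(e^{t\cL}z)\|_-=O(t^{-1/2})$, so it suffices to study the right side of \eqref{mean}. The flow $e^{t\cL}$ acts as a bounded group on the finite dimensional space of quartic forms on $\cZ$. That space is the direct sum of the kernel and the range of the generator, and the time average is the projection onto the kernel. This gives \eqref{mean} and $\chi$. Finally $\Gamma\ge0$ by Lemma \ref{lem:branch}(ii).
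\end{proof}

\begin{lemma}\label{lem:lyap}
There are $c_0>0$ and a $C^1$ function $\cE(t)$, comparable to $|z(t)|^2$, such that
\[
\dot\cE+c_0|z|^4\lesssim\beta^2 .
\]
\end{lemma}

\begin{proof}
We write $m=M(\zeta)$ and $p=p(\zeta)$, and define
\[
\cE=S_\omega(\Phi)-S_\omega(Q_\omega)+\frac{m^2}{2\la Q,\partial_\omega Q\ra}-\frac{|p|^2}{M(Q)}-\chi(z).
\]
Then $\cE=\frac12\la L_\omega\zeta,\zeta\ra+O(|z|^3)$ is comparable to $|z|^2$.

By gauge and translation invariance, $\la S'_\omega(\Phi),\cT\Phi\ra=2\dot v\cdot p$. Hence
\[
\frac d{dt}\big(S_\omega(\Phi)-S_\omega(Q_\omega)\big)=\la S'_\omega(\Phi),Y\ra+\dot\omega m-2\dot v\cdot p .
\]
Lemmas \ref{lem:mod} and \ref{lem:mass} give
\[
\la Q,\partial_\omega Q\ra\dot\omega+\dot m=O(\eps\rho),\qquad M(Q)\dot v+\dot p=O(\eps\rho).
\]
The corrections involving $m$ and $p$ therefore cancel $\dot\omega m-2\dot v\cdot p$ up to $O(\eps\rho^2)$.

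Next, $iS'_\omega(\Phi)=R-Y$ implies $\la S'_\omega(\Phi),Y\ra=-\Omega(R,Y)$. We insert \eqref{RY}. The term $Y_3$ contributes $O(|z|\rho^2)$. The other terms of $Y$ lie in the range of $\Pi_\omega$, so for them we may replace $R$ by $\Pi_\omega R$. By \eqref{PiR}, $Y_1+Y_2$ contributes $O(\eps\rho^2)$, and
\[
\la S'_\omega(\Phi),Y\ra=\la\cN,\cL_\omega\zeta\ra+O(\eps\rho^2).
\]
We have
\[
\cN=\int_0^1D^2g(Q_\omega+\tau\zeta)[\zeta,\eta]\,d\tau+O(|\eta|^2+|\eta|^3).
\]
Since $g$ is a gradient, $\la D^2g(Q)[\cdot,\cdot],\cdot\ra$ is a symmetric trilinear form. Dominated convergence, as in Lemma \ref{lem:source}, now gives
\[
\la\cN,\cL_\omega\zeta\ra=\la\dot q(z),\eta\ra+o(\rho^2)=\cF(z)+O(|z|^2\beta)+o(\rho^2).
\]
Finally $\frac d{dt}\chi(z)=D\chi(z)[\cL z]+O(\eps\rho^2)$ by Lemma \ref{lem:mod}. Altogether
\[
\dot\cE=-\Gamma(z)+O(|z|^2\beta)+o(\rho^2).
\]
By (H3), $\Gamma(z)\gtrsim|z|^4$. We conclude with \eqref{rhobeta} and Young's inequality.
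\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}
We multiply the inequality of Lemma \ref{lem:lyap} by $t^{2c}$ and integrate:
\[
T_*^{2c}|z(T_*)|^2+\big\|t^c|z|^2\big\|^2\lesssim\eps^2+\|t^{c-1/2}z\|^2+\|t^c\beta\|^2 .
\]
We combine this with \eqref{rhobeta} and Lemma \ref{lem:beta}, and absorb $o(1)\|t^c\rho\|$. This proves the proposition with $\rho$ in place of $\rho_1$.

To treat $\nabla\eta$ we differentiate \eqref{duhamel}. Fix $\tau_0\in(0,1)$. For $t-s\le\tau_0$ we use the identity $\nabla\cU(t,s)=\cU(t,s)(\nabla+iv(s)-iv(t))$. For $t-s\ge\tau_0$ we differentiate \eqref{kernel}, whose phase has gradient at most $C(\tau_0)\la x\ra\la x'\ra$. With \eqref{flat} we obtain
\[
\|\nabla\eta\|_-\lesssim\sigma+\int_1^t(k\mathbf 1_{(0,\tau_0)})(t-s)\rho_1(s)\,ds+C(\tau_0)\int_1^tk(t-s)\rho(s)\,ds .
\]
By Lemma \ref{lem:conv}, the second term can be absorbed if $\tau_0$ is a small enough constant. Hence $\|t^c\rho_1\|\lesssim\|t^c\sigma\|+\|t^c\rho\|$, which completes the proof. \qed

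\section{End of the proof of Theorem \ref{mainthm}}\label{sec:end}
The bound \eqref{boot} is now established, so Proposition \ref{prop:rad} holds on $[1,\infty)$.

\subsection{Decay rates}
We apply Proposition \ref{prop:loc} with $c=3/4$. On $(1,T_*)$ we have
\[
\|t^{3/4}\sigma\|\lesssim T_*^{1/4},\qquad\|t^{1/4}z\|^2\le\|t^{-1/4}\|\,\big\|t^{3/4}|z|^2\big\|\lesssim T_*^{1/4}\|t^{3/4}\rho\| .
\]
Therefore $T_*^{3/4}|z(T_*)|+\|t^{3/4}\rho_1\|\lesssim T_*^{1/4}$. This gives $|z(t)|\lesssim t^{-1/2}$ and $\|\rho\|_{L^2(I_T)}\lesssim T^{-1/2}$, and hence
\[
\int_t^\infty(|z|\rho+\rho^2)\,ds\lesssim t^{-1/2}.
\]
By Lemma \ref{lem:mass}, both $M(\Phi)$ and $p(\Phi)+M(\Phi)v$ converge at the rate $t^{-1/2}$. Since $\partial_\omega M(Q_\omega)\ne0$, the same is true of $\omega$ and $v$. This proves \eqref{rates}.

\subsection{Scattering}
By \eqref{flat} and \eqref{boot}, $\cG F\in L^2([1,\infty);W^{1,6/5})$. By \eqref{product} and \eqref{loss},
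\[
\|g(w)\|_{L^1([1,2T];H^1)}\lesssim\Lambda\big(\|w\|_{\cS_T}+\|\nabla w\|_{\cS_T}\big).
\]
As $\Lambda$ is small, the Strichartz estimates bound the right side uniformly in $T$. Thus $g(w)\in L^1([1,\infty);H^1)$, and $e^{-it\Delta}w(t)$ converges in $H^1$ to some $u_+$. Together with \eqref{rates}, this gives \eqref{scatt}. The bounds on $\omega_+,v_+,u_+$ follow from \eqref{orb}.

Finally $\|e^{it\Delta}u_+\|_{L^4}\to0$, so $\rho\to0$. Then $\mu\to0$ by Lemma \ref{lem:mod}, which gives the limits of $\dot y$ and $\dot\theta$. \qed

\section{Proofs of Theorems \ref{thm:free} and \ref{thm:pot}}\label{sec:ex}

\subsection{Two perturbative facts}
Let $H=-\Delta+V$, with $V$ real and Schwartz, have a lowest eigenvalue $E_0<0$ with eigenfunction $\phi>0$. For small $\alpha>0$, bifurcation from this simple eigenvalue gives a solution of
\begin{equation}\label{bif}
(H+\omega)Q=\pm Q^2,\qquad Q=\alpha\phi+O_{\cW}(\alpha^2),\qquad\omega=-E_0+O(\alpha).
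\end{equation}
It is positive, being the lowest eigenfunction of $H\mp Q$, and it is radial if $V$ is.

\begin{lemma}\label{lem:pert}
Let $\cL^\alpha$ correspond to $L^\alpha_\pm=-\Delta+\omega_0-W^\alpha_\pm$, where $W_\pm^\alpha\to W_\pm^0$ in $\la x\ra^{-10}L^\infty$ as $\alpha\to0$. Assume that $\cL^0$ satisfies (H2). Let $\Pi^\alpha=1-P^\alpha$ be the Riesz projection of $\cL^\alpha$ that continues the one in (H2). Then
\[
\lim_{\alpha\to0}\ \sup_{t>0}\ k(t)^{-1}\big\|e^{t\cL^\alpha}P^\alpha-e^{t\cL^0}P^0\big\|_{+\to-}=0 .
\]
For small $\alpha$, the operator $\cL^\alpha$ has no eigenvalue in the gap on the range of $P^\alpha$.
\end{lemma}

\begin{proof}
Let $\widetilde\cL^\alpha=\cL^\alpha P^\alpha-\Pi^\alpha$. Then $\widetilde\cL^\alpha-\widetilde\cL^0$ tends to zero as an operator from $\|\cdot\|_-$ to $\|\cdot\|_+$. Since $k*k\lesssim k$, the Duhamel series of $e^{t\widetilde\cL^\alpha}$ around $e^{t\widetilde\cL^0}$ converges and gives the limit. An eigenfunction with eigenvalue in the gap lies in $\cW$, so it would contradict the resulting decay.
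\end{proof}

Below, the frequency $\omega$ also varies with $\alpha$. A rescaling of $(t,x)$ that tends to the identity reduces this to the setting of the lemma, and does not affect (H1)--(H3).

\subsection{Proof of Theorem \ref{thm:pot}}
Let $Q$ be as in \eqref{bif}. Then $L_-=H+\omega\mp Q$ and $L_+=L_-\mp Q$. For small $\alpha$, $L_+$ is coercive on $Q^\perp$, by the spectral gap of $H$. Its lowest eigenvalue is not zero, since $Q>0$ and the lowest eigenvalue of $L_-$ is zero. This proves (H1).

The limiting operator $\cL^0=-i(H-E_0)$ satisfies (H2). Indeed $e^{-itH}$, restricted to the continuous spectrum, is $O(|t|^{-3/2})$ from $L^1$ to $L^\infty$ under our assumptions \cite{JSS}. Lemmas \ref{lem:pert} and \ref{lem:branch}(ii) give (H2) for $\cL$. Counting ranks, $\cZ=\{0\}$ in case (a), which is then proved.

In case (b), $\cZ$ has real dimension two, so \eqref{mean} is an average over a circle. Moreover
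\[
q(z)=\pm\big(\tfrac38z^2+\tfrac34|z|^2-\tfrac18\bar z^2\big)\qquad\text{(pointwise in $x$)}
\]
does not depend on $Q$. By Lemma \ref{lem:pert}, the right side of \eqref{mean} converges as $\alpha\to0$ to its value for $\cL^0$. For $\cL^0$ we have $e^{t\cL^0}(b\phi_1)=be^{-i\lambda t}\phi_1$, with $b\in\mathbb C$ and $\lambda=E_1-E_0$. Only the term $z^2$ has its frequency in the continuous spectrum, and the value is $2\lambda(\frac38)^2\gamma_0|b|^4$. This is positive for $b\ne0$, since $\gamma_0\ge0$ always. Thus (H3) holds for small $\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:free}}
We start from a smoothed step nonlinearity, for which the spectral problem is almost explicit, and then add the quadratic term.

\subsubsection{A smoothed square well}
Let $\nu\in(\pi/2,3\pi/4)$ solve $\nu\cot\nu=-2$, and let $K^2=\nu^2+4$. Then $\pi/2<K<\pi$ and $K^2<9.6$. The operator $-\Delta-K^2\mathbf 1_{r<1}$ has the single eigenvalue $-4$ and no resonance at zero. Its eigenfunction is a multiple of $e^{-2r}/r$ for $r\ge1$.

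For small $\delta$, let $W(r)$ be smooth and nonincreasing, equal to $K^2$ for $r\le1-\delta$ and to $0$ for $r\ge1$, with $|W'|\lesssim1/\delta$. Then $H=-\Delta-W$ also has a single eigenvalue $-\omega$ and no resonance at zero, and $\omega\to4$ as $\delta\to0$. Its eigenfunction $\phi>0$ satisfies $\phi'<0$, since $\omega-W$ changes sign once.

The relation $f(\phi(r))=W(r)$ defines a nonlinearity satisfying (H0), with $V=0$ and ground state $\phi$. Its linearization is
\[
L_-=H+\omega,\qquad L_+=L_--U,\qquad U=W'\phi/\phi'\ge0 .
\]
The function $U$ is supported in $[1-\delta,1]$, and $U\lesssim1/\delta$. As $\delta\to0$ we have $\phi'/\phi\to-3$ on this interval, so $\int U\,dr\to K^2/3$.

\begin{lemma}\label{lem:well}
For small $\delta$ this linearization satisfies (H1), has no nonzero eigenvalue, and has no resonance at $\pm i\omega$.
\end{lemma}

\begin{proof}
An eigenvalue or resonance at $i\lambda$, with $\lambda>0$, gives a nonzero real solution of $L_+a=\lambda b$, $L_-b=\lambda a$. We may assume that it lies in one sector of spherical harmonics, of degree $\ell$. With $u_\pm=a\pm b$ the system becomes
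\begin{equation}\label{upm}
(L_-\mp\lambda)u_\pm=Ua,\qquad a=\tfrac12(u_++u_-).
\end{equation}
It suffices to show that $Ua=0$, since then $u_\pm=0$.

\underline{Step 1: Green's functions.}
Let $G_\ell(E)$ be the Green's function of
\[
-\partial_r^2+\ell(\ell+1)r^{-2}-K^2\mathbf 1_{r<1}-E
\]
on the half line, evaluated at $r=r'=1$. In terms of spherical Bessel functions, $G_\ell(0)=j_\ell(K)/(Kj_{\ell-1}(K))$ for $\ell\ge1$. In particular $G_1(0)$ is finite. With $\nu_1^2=\nu^2-4<\pi^2/4$, we also have
\begin{gather*}
G_0(0)=\frac{\tan K}K<0,\qquad G_2(0)=\frac3{K^2}-\frac{j_0(K)}{Kj_1(K)}<\frac3{K^2},\\
0<G_0(-8)=\frac1{\nu_1\cot\nu_1+\sqrt8}<\frac1{\sqrt8}.
\end{gather*}
Let $\ell\le2$ and $E\in\{0,-2\omega\}$. As $\delta\to0$, the Green's function of $H$ converges to that of the square well, uniformly near $r=r'=1$. Hence, in the sector $\ell$, the operator $U^{1/2}(H-E)^{-1}U^{1/2}$ is close in norm to a rank one operator with eigenvalue $\frac{K^2}3G_\ell(0)$ or $\frac{K^2}3G_\ell(-8)$, respectively. Since $9.6/(3\sqrt8)<1.2$, monotonicity in $\ell$ and $\lambda$ gives, in all sectors,
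\begin{equation}\label{closed}
\|U^{1/2}(L_-+\lambda)^{-1}U^{1/2}\|\le1.2\qquad(\lambda\ge\omega).
\end{equation}

\underline{Step 2: $0<\lambda\le\omega$.}
By \eqref{upm}, $U^{1/2}a$ is a fixed vector of the compact operator
\[
\cM_\ell(\lambda)=\tfrac12U^{1/2}\big((L_--\lambda)^{-1}+(L_-+\lambda)^{-1}\big)U^{1/2}=U^{1/2}\frac{L_-}{L_-^2-\lambda^2}U^{1/2},
\]
which is defined by continuity at $\lambda=0$ and $\lambda=\omega$. The spectrum of $L_-$ is $\{0\}\cup[\omega,\infty)$. So $\cM_\ell(\lambda)$ is nonnegative and increasing in $\lambda$, strictly so on vectors that $U^{1/2}$ does not annihilate. It is decreasing in $\ell$ for $\ell\ge1$.

Since $L_+\partial_j\phi=0$ and $\phi'<0$, we have $L_+\ge0$ in the sector $\ell=1$, with kernel $\cK$. Hence $\|\cM_1(0)\|=1$, and the top eigenvalue of $\cM_1(\lambda)$ exceeds $1$ for $\lambda>0$. Its other eigenvalues are small, because $\cM_1(\omega)$ is close to an operator of rank one.

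By Step 1, $\|\cM_0(\omega)\|<1$. For $\ell\ge2$, the $(L_-+\omega)^{-1}$ half of $\cM_2(\omega)$ is at most $\frac12\cM_1(0)$, and the norm of the other half tends to $\frac12\cdot\frac{K^2}3G_2(0)<\frac12$. Thus $\|\cM_\ell(\omega)\|<1$ for all $\ell\neq1$. In every case $1$ is not an eigenvalue of $\cM_\ell(\lambda)$, so $Ua=0$.

\underline{Step 3: $\lambda>\omega$.}
Let $E=\lambda-\omega>0$. Let $\varphi(r)$ and $h(r)$ be $r$ times the radial parts of $u_+$ and $Ua$. Then
\[
-\varphi''+\big(\ell(\ell+1)r^{-2}-W-E\big)\varphi=h .
\]
Since $\varphi\in L^2$, it vanishes for $r\ge1$. Put $m=1/\delta$ and $\psi=r^m\varphi$, so that
\[
-\psi''+\frac{2m}r\psi'+\Big(\frac{\ell(\ell+1)-m(m+1)}{r^2}-W-E\Big)\psi=r^mh .
\]
We multiply by $r^2\psi'$ and integrate. The inverse square term drops out, and
\[
(2m+1)\int r(\psi')^2+\int\Big(r(W+E)+\frac{r^2}2W'\Big)\psi^2=\int r^{m+2}h\psi' .
\]
On $I=[1-\delta,1]$ the weight $r^m$ is comparable to $1$, and $\|\psi\|_{L^2(I)}\le\delta\|\psi'\|_{L^2(I)}$. The term with $W'$ is therefore $O(\delta\|\psi'\|_{L^2(I)}^2)$ and can be absorbed. We get $\|\psi'\|_{L^2(I)}\lesssim\delta\|h\|_2$, and then $\|\varphi\|_{L^2(I)}\lesssim\delta^2\|h\|_2$. As $U\lesssim1/\delta$, this gives
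\[
\|U^{1/2}u_+\|_2\le C\delta\|U^{1/2}a\|_2,
\]
with $C$ independent of $\ell$ and $\lambda$. By \eqref{upm} and \eqref{closed}, $\|U^{1/2}a\|_2\le(C\delta+0.6)\|U^{1/2}a\|_2$. Hence $Ua=0$.

\underline{Step 4: (H1).}
For $a\perp\phi$ in the sector $\ell$ we have $\la Ua,a\ra\le\|\cM_\ell(0)\|\la L_-a,a\ra$. So $L_+$ is positive on $\phi^\perp$ in every sector $\ell\ne1$, and the sector $\ell=1$ was described in Step 2. Suppose $L_+a=0$ with $a\neq0$ radial. Since $\la L_+\phi,\phi\ra<0$, the form of $L_+$ would be nonpositive on the plane spanned by $a$ and $\phi$, and this plane meets $\phi^\perp$ nontrivially. This contradiction proves (H1). By Lemma \ref{lem:branch}(ii), there is no eigenvalue off the imaginary axis.
\end{proof}

We now fix $\delta$. By Theorem \ref{thm:ES}, the linearization in Lemma \ref{lem:well} satisfies (H2), and its projection $\Pi$ has rank eight.

\subsubsection{Adding the quadratic term}
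Let $Q$ be given by \eqref{bif} with $H=-\Delta-W$ and the plus sign, so that
\[
(-\Delta+\omega)Q=(W+Q)Q .
\]
For small $\alpha$ we have $Q'<0$ for all $r>0$. On $[1-\delta,1]$ this follows from the $C^1$ convergence of $Q/\alpha$ to $\phi$. Elsewhere it follows from $(r^2Q')'=r^2(\omega-W-Q)Q$, whose right side is negative for $r\le1-\delta$ and positive for $r\ge1$.

Define $f_0$ by $f_0(Q(r))=W(r)$, and by $f_0=K^2$ beyond $Q(0)$. This function is smooth and nondecreasing, vanishes near zero, and is constant near infinity. Then $Q$ is a ground state for $V=0$ and $f(r)=r+f_0(r)$, and (H0) holds. The linearization is
\[
L_-=-\Delta+\omega-W-Q,\qquad L_+=L_--Q-W'Q/Q' .
\]
As $\alpha\to0$ it converges to that of Lemma \ref{lem:well}. The coercivity of $L_+$ on the orthogonal complement of $Q$ and $\cK$ persists, and $\dim\ker L_+\le3$, so (H1) holds. Lemma \ref{lem:pert} gives (H2), with a projection of rank eight. By Lemma \ref{lem:branch}(ii), $\cZ=\{0\}$, and (H3) is void. \qed

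\end{document}
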